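\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\prin}{prin}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\def\P{\mathscr{P}}
\def\Q{\mathscr{Q}}
\def\E{\mathcal{E}}
\def\W{\mathcal{W}}
\def\A{\mathcal{A}}

\title{A tameness criterion for socle-projective categories of arbitrary finite posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
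\maketitle

\begin{abstract}
We determine all finite posets $\P$ whose category of socle-projective $\Bbbk\P$-modules is of tame representation type. For posets with one maximal element this is Nazarova's theorem, and Kasjan and Simson treated classes of posets with two maximal elements. Our main result puts no condition on $\P$: the category is tame if and only if the Tits form of $\P$ is weakly non-negative and $\P$ contains neither of two explicit posets, with seven and nine elements, as a peak-subposet. The proof is an induction on the number of maximal elements and uses no computer classification. We give two applications. First, the Tits form alone decides tameness for $\tilde{\mathbb A}$-free posets with any number of maximal elements. Second, the tameness of an arbitrary poset is decided by the Tits forms of the double coverings of its peak-subposets.
\end{abstract}

\section{Introduction}

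Many categories of representations can be described by curves on a surface. For the category $\md_{sp}(\Bbbk\P)$ of socle-projective modules over the incidence algebra of a finite poset $\P$, such descriptions were found by Schiffler and Serna for posets of type $\mathbb A$ \cite{SS}, and by Bravo Rios, Schiffler and Serna for posets of type $\mathbb D$ \cite{BSS}. A curve carries at most one continuous parameter. Hence a model of this kind, like any explicit list of the indecomposable objects, can be expected only when the category is tame. This leads to the basic question of which posets are tame.

Representations of posets go back to Nazarova and Roiter \cite{NR}, whose setting corresponds to posets with one maximal element, or \emph{peak}. In that case Kleiner determined the posets of finite type \cite{Kleiner} and Nazarova those of tame type \cite{Nazarova}. For any number of peaks, Simson showed that finite type is equivalent to the weak positivity of the Tits form $q_\P$ \cite{Simson93}, and Kosakowska described the sincere posets of finite type (see for instance \cite{Kosakowska}).

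Less is known about tame type. Kasjan and Simson showed that the Tits form of a tame poset is weakly non-negative \cite{KS93}. They proved the converse for two-peak posets under additional hypotheses \cite{KS96,KS97}. To our knowledge, no criterion was available for an arbitrary number of peaks, or even for all two-peak posets. The criteria for incidence algebras \cite{Leszczynski} and for strongly simply connected algebras \cite{BPS} concern the whole module category, which can be wild even when $\md_{sp}(\Bbbk\P)$ is of finite type.

In this paper we answer the question for all finite posets. Our main result (Theorem \ref{main}) states that
\begin{quote}
\emph{$\md_{sp}(\Bbbk\P)$ is tame if and only if $q_\P$ is weakly non-negative and $\P$ has no peak-subposet isomorphic to one of the posets $\E_2$, $\E_3$ of Figure \ref{figE}.}
\end{quote}
The same criterion holds for the category $\prin(\Bbbk\P)$ of prinjective modules. Wild problems with a weakly non-negative form are a familiar phenomenon (see \cite[Example 1.7]{BPS}), and we claim no priority for the two examples. The content of the theorem is that there is no other obstruction.

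\begin{figure}[ht]
\centering
\begin{tikzpicture}[->,>=stealth,xscale=1.1,yscale=0.9]
\node at (-1.7,1.5) {$\E_2$};
\node (x1) at (0,3) {$x_1$}; \node (x2) at (2,3) {$x_2$};
\node (z1) at (0,0) {$z_1$}; \node (z2) at (2,0) {$z_2$};
\node (t) at (-0.9,1.5) {$t$}; \node (u) at (0,2) {$u$}; \node (v) at (0,1) {$v$};
\foreach \a/\b in {x1/t,t/z1,x1/u,u/v,v/z1,x1/z2,x2/z1,x2/z2} \draw (\a)--(\b);
\begin{scope}[xshift=5.7cm]
\node at (-1.7,1.5) {$\E_3$};
\node (X1) at (0,3) {$x_1$}; \node (X2) at (1.7,3) {$x_2$}; \node (X3) at (3.4,3) {$x_3$};
\node (Z1) at (0,0) {$z_1$}; \node (Z2) at (1.7,0) {$z_2$}; \node (Z3) at (3.4,0) {$z_3$};
\node (T) at (-0.9,1.5) {$t$}; \node (U) at (0,2) {$u$}; \node (V) at (0,1) {$v$};
\foreach \a/\b in {X1/T,T/Z1,X1/U,U/V,V/Z1,X1/Z2,X2/Z2,X2/Z3,X3/Z3,X3/Z1} \draw (\a)--(\b);
\end{scope}
\end{tikzpicture}
\caption{The Hasse quivers of $\E_2$ and $\E_3$, with the peaks at the bottom.}\label{figE}
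\end{figure}

The proof has three ingredients. The first is a pair of reductions that lower the number of peaks, in the spirit of the differentiation of \cite{NR} and the peak reductions of Kasjan and Simson. The second is a gluing principle (Proposition \ref{glue}). If a poset is cut at a point, and each half stays tame when that point is doubled, then a dimension count forces the problem of gluing the halves to degenerate to a bundle of semichains, which is tame \cite{Bondarenko}. Proving tameness by degeneration is an idea of Geiss \cite{Geiss}, also used in \cite{BPS}. The third is a splitting argument based on the tubes of Euclidean quivers.

We give two applications (Section \ref{sec:app}). The Tits form decides tameness for all $\tilde{\mathbb A}$-free posets (Corollary \ref{cor:tits}), and in general it does so after passing to double coverings (Corollary \ref{cor:cover}).

The plan is the following. Section \ref{sec:prelim} fixes the notation and states the known results that we use. Section \ref{sec:good} introduces the posets satisfying the criterion and develops the three ingredients. Section \ref{sec:main} contains the proof of Theorem \ref{main}, and Section \ref{sec:app} the applications.

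\section{Preliminaries}\label{sec:prelim}

The field $\Bbbk$ is algebraically closed, posets are finite, and vector spaces are finite-dimensional. We write $x\sim y$ if $x$ and $y$ are distinct and comparable. The symbol $[\,\cdot\,]$ is $1$ if the enclosed statement holds and $0$ otherwise.

\subsection{Peak spaces}

The maximal elements of $\P$ are its \emph{peaks}. We reserve the word \emph{point} for the other elements. Let $U(x)$ be the set of peaks $z\succeq x$, called the peaks of $x$. A point $x$ is \emph{private at $z$} if $U(x)=\{z\}$, and \emph{shared} if $|U(x)|\ge2$. A \emph{peak-subposet} is a full subposet whose peaks are peaks of $\P$. A \emph{semichain} is a poset in which every element is incomparable with at most one other element.

A \emph{peak space} $X$ consists of a vector space $X_z$ for each peak $z$ and a subspace $X_x\subseteq\bigoplus_{z\in U(x)}X_z$ for each point $x$, such that the projection sends $X_x$ into $X_y$ whenever $x\prec y$. Peak spaces form a category equivalent to $\md_{sp}(\Bbbk\P)$ \cite[Lemma 2.1]{Simson93}. A direct decomposition of $X$ is a family of decompositions $X_z=X_z'\oplus X_z''$ compatible with all the subspaces $X_x$. We will often use that a subspace of $X_z$ containing $X'_z$ is automatically compatible.

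A \emph{matrix representation} $D$ consists of vector spaces $D_x$, $x\in\P$, and linear maps $D_x\to D_z$ for all points $x$ and $z\in U(x)$. Isomorphisms are given by base changes in the spaces $D_z$ and by automorphisms of the sum of the other spaces whose components $D_y\to D_x$ vanish unless $x\preceq y$. This is the matrix form of $\prin(\Bbbk\P)$. The \emph{associated peak space} has $X_z=D_z$, and $X_y$ is the image of $\bigoplus_{x\preceq y}D_x$ in $\bigoplus_{z\in U(y)}D_z$.

\subsection{Tameness and the Tits form}

If an algebraic group acts on a constructible set $Z$, the \emph{number of parameters} of the action is $\max_s(\dim Z_s-s)$, where $Z_s$ is the union of the orbits of dimension $s$. All objects in this paper consist of finitely many vector spaces, subspaces and linear maps, subject to constructible conditions. We call a class of such objects \emph{tame} if its objects of total dimension $n$ depend, up to isomorphism, on $O(n)$ parameters.

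For $\prin(\Bbbk\P)$ and $\md_{sp}(\Bbbk\P)$ this is the usual notion. Indeed, by Drozd's theorem these two categories are both tame or both wild in the usual sense, and the number of parameters is $O(n)$ exactly in the first case \cite{Drozd,CB88,KS93}. Accordingly, we call $\P$ tame or wild.

We use the following consequences of the theorem on the dimension of fibres without further comment. A class $\A$ is tame in each of these cases:
\begin{itemize}
\item a construction of linear algebra sends $\A$ to a tame class, with a linear bound on dimensions, and is finite-to-one on isomorphism classes;
\item such a construction respects isomorphisms and produces each object of $\A$ of dimension $n$ from an object of dimension $O(n)$ of a tame class;
\item each object of $\A$ is a direct sum of objects of two given tame classes.
\end{itemize}
In particular, peak-subposets of tame posets are tame.

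The \emph{Tits form} of $\P$ is
\[
q(d)=q_\P(d)=\sum_{x\in\P}d_x^2+\sum_{x\prec y,\ y\text{ a point}}d_xd_y-\sum_{x\prec z,\ z\text{ a peak}}d_xd_z .
\]
We identify each element of $\P$ with its basis vector and put $(d,d')=q(d+d')-q(d)-q(d')$. Thus $(x,y)=[x\sim y]$ for distinct points, and $(x,z)=-[x\prec z]$ for a point $x$ and a peak $z$. The form is \emph{weakly non-negative} if $q(d)\ge0$ for all integral, or equivalently all real, vectors $d\geq0$. Matrix representations of dimension $nd$ depend on at least $-n^2q(d)$ parameters, so the form of a tame poset is weakly non-negative.

\subsection{The theorems of Nazarova and Bondarenko}

For a poset $S$, let $S^\star$ be obtained by adding a greatest element $\star$. We write $(a_1,\dots,a_r)$ for a disjoint union of chains with $a_1,\dots,a_r$ elements, and $\mathsf N$ for the poset $a\prec b\succ c\prec d$. The \emph{Nazarova posets} are
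\[
(1,1,1,1,1),\quad(1,1,1,2),\quad(2,2,3),\quad(1,3,4),\quad(1,2,6),\quad(\mathsf N,5).
\]

\begin{theorem}[{\cite{Nazarova}, \cite[Chapter 15]{SimsonBook}}]\label{naz}
The poset $S^\star$ is tame if and only if no full subposet of $S$ is a Nazarova poset, if and only if $q_{S^\star}$ is weakly non-negative.
\end{theorem}

\begin{remark}\label{rem:naz}
(a) In a Nazarova poset, every element lies in an antichain with three elements, and no element lies above such an antichain. Only in $(\mathsf N,5)$ does an element lie above two incomparable ones.

(b) If $S$ is a Nazarova poset, there is a real vector $e\ge0$ with $q_{S^\star}(e)<0$ and
\begin{equation}\label{sign}
2e_x+\sum_{y\in S,\ y\sim x}e_y<e_\star\qquad\text{for all }x\in S\text{ with }e_x>0 .
\end{equation}
Indeed, a minimum $e$ of the form on the standard simplex satisfies $(e,x)=2q(e)<0$ for all $x$ in its support.

(c) If $S$ is a disjoint union of two semichains $E$ and $F$, then $S^\star$ is tame. Indeed, write $e(A)=\sum_{x\in A}e_x$. Then $2q(e)\geq(e_\star-e(E))^2+(e_\star-e(F))^2$.
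\end{remark}

Let $I$ be a finite set with a fixed-point-free involution $c\mapsto c^*$. Let $E_c$, $c\in I$, be posets, and let $E^1,\dots,E^r$ be a partition of their disjoint union. For $m\in\mathbb N^r$ put $m_u=m_i$ if $u\in E^i$, and $M_c=\bigoplus_{u\in E_c}\Bbbk^{m_u}$. Let $A_0(m)\subseteq\prod_c\End M_c$ be the algebra of block matrices $(a_{uv})$ such that $a_{uv}=0$ unless $u\le v$, and $a_{uu}=a_{vv}$ if $u$ and $v$ lie in the same class $E^i$. Its unit group acts on $\prod\Hom(M_c,M_{c^*})$, where the product has one factor for each pair $\{c,c^*\}$.

These data are a \emph{bundle of semichains} if every $E_c$ is a semichain, every class has at most two elements, and every member of a two-element class is comparable with all elements of its semichain.

\begin{theorem}[{\cite{Bondarenko}; see also \cite{CB89} and \cite[Section 5]{BD}}]\label{bond}
The matrix problem of a bundle of semichains is tame. In particular, the above action has at most $\sum_im_i$ parameters.
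\end{theorem}

\section{Good posets}\label{sec:good}

\subsection{Definition}

For $n\ge2$, the \emph{crown} $\W_n$ has peaks $z_1,\dots,z_n$, points $x_1,\dots,x_n$ and relations $x_i\prec z_i,z_{i+1}$, with indices modulo $n$. It is the poset $\mathcal R_{4,n-2}$ of \cite{SS}. A crown of $\P$ is a peak-subposet isomorphic to some $\W_n$. Let $\E_n$ be obtained from $\W_n$ by adding points $t,u,v$ with $x_1\prec t\prec z_1$ and $x_1\prec u\prec v\prec z_1$.

\begin{proposition}\label{En}
The poset $\E_n$ is wild for every $n\ge2$. Its Tits form is weakly non-negative if and only if $n\le3$.
\end{proposition}

\begin{proof}
For $1\le j\le7$, let $M_j$ be the string module over $\W_n$ that starts at $z_1$, leaves through $x_n$, runs $j$ times around the crown and ends at $z_1$. It is an indecomposable peak space, and the cokernel of $(M_j)_{x_1}\to(M_j)_{z_1}$ has dimension one. For $i\ne j$, morphisms $M_i\to M_j$ and $M_j\to M_i$ cannot both be nonzero on these cokernels, since their composite would be invertible.

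Let $M=\bigoplus_jM_j^m$ with $6\mid m$, and let $K$ be the corresponding cokernel, of dimension $7m$. The image of $\End M$ in $\End K$ has dimension at most $28m^2$. A subspace of $K$ of dimension $7m/2$ and a flag of dimensions $7m/3$, $14m/3$ extend $M$ to a peak space of $\E_n$. These choices form a variety of dimension $(\frac14+\frac13)49m^2$, so we obtain at least $\frac7{12}m^2$ parameters. Hence $\E_n$ is wild.

The sum of the elements of $\W_n$ lies in the radical of $q$. On the vectors with $d_{x_1}=0$, the substitution $d_v'=d_u+d_v$ turns $q$ into the form of a star with arms of $1$, $2$ and $2n-2$ vertices. For $n=2,3$ the star is $\mathbb E_6$ or $\mathbb E_8$, so $q\ge0$. For $n\ge4$ it properly contains $\tilde{\mathbb E}_8$. Twice the null root plus the next vertex of the long arm then gives a vector $d\ge0$ with $q(d)=-1$.
\end{proof}

\begin{definition}
A poset is \emph{good} if its Tits form is weakly non-negative and it has no peak-subposet isomorphic to $\E_2$ or $\E_3$.
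\end{definition}

Tame posets are good, and a good poset has no peak-subposet $\E_n$. Call a vector $\delta\ge0$ \emph{isotropic} if $q(\delta)=0$. If $q$ is weakly non-negative, then $q(m\delta+y)\ge0$ for all $m\geq 0$. Hence
\begin{equation}\label{iso}
(\delta,y)\ge0\qquad\text{for every isotropic $\delta$ and every }y\in\P.
\end{equation}
In particular, the support of $\delta$ contains all the peaks of each of its points.

\begin{lemma}\label{basic}
Let $\P$ be connected and good.
\begin{enumerate}
\item[(1)] If incomparable points $a,b$ have two peaks $z,w$ in common, then $U(a)=U(b)=\{z,w\}$. Every other point $y$ is comparable with at least $|U(y)\cap\{z,w\}|$ of the points $a,b$.
\item[(2)] If a point $x$ has at least four peaks, then $\P$ has exactly four peaks, $x$ is its least element, and every other point has at most two peaks.
\item[(3)] If two points have three peaks in common, then they are comparable, say $x\prec x'$. Moreover, $\P$ has exactly three peaks, $x$ is its least element, and every point other than $x,x'$ has at most two peaks.
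\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply \eqref{iso} to $a+b+z+w$. In (3) the two points are then comparable. For (2) and (3), apply \eqref{iso} to $2x+z_1+\dots+z_4$ and to $x+x'+z_1+z_2+z_3$, where the $z_i$ are the given peaks. It follows that $x$ has no other peak. It also follows that any further point $y$ below some $z_i$ lies below at most two of them and is comparable with $x$ or $x'$. Hence $y\succ x$, and the claims follow by connectedness.
\end{proof}

For a shared point $x$ and $z\in U(x)$, let $N_z(x)$ be the set of private points at $z$ that are not above $x$. A \emph{fork of $x$ at $z$} is a pair of incomparable points of $N_z(x)$. A peak is a \emph{leaf} if the shared points below it form a nonempty chain.

\subsection{Reducing the number of peaks}

\begin{lemma}\label{onto}
Let $\P$ be good. Suppose that the shared points below a peak $z$ have a greatest element $c$, and that $c$ has no fork at $z$. If the class of peak spaces with $X_c\to X_z$ surjective is tame, then $\P$ is tame.
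\end{lemma}

\begin{proof}
Let $X$ be a peak space and $X'_z$ the image of $X_c$ in $X_z$. Choose a complement $X''_z$ such that the decomposition is compatible with the flag indexed by the chain $N_z(c)$. The other private subspaces at $z$ contain $X_z'$. Hence $X=X'\oplus X''$, where $X'_c\to X'_z$ is surjective and $X''$ is supported on $z$ and its private points. The objects $X''$ form a tame class by Theorem \ref{naz}.
\end{proof}

\begin{proposition}\label{leaf}
Let $\P$ be good, and let $z$ be a leaf whose greatest shared point has no fork at $z$. There is a good poset $\hat\P$ with one peak fewer such that $\P$ is tame if $\hat\P$ is tame.
\end{proposition}

\begin{proof}
Let $c_1\prec\dots\prec c_r$ be the shared points below $z$, and let $y_1\prec\dots\prec y_p$ be the points of $N_z(c_r)$. Let $h(j)$ be the least $i$ with $c_j\prec y_i$, or $p+1$ if there is none. The function $h$ is non-decreasing. To obtain $\hat\P$, remove $z$ and all points below it, and insert
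\[
\hat C=\{(j,i):1\le j\le r,\ 0\le i\le h(j)\}
\]
with the product order. For $y\notin\hat C$, put $(j,i)\prec y$ if and only if $c_j\prec y$. No element outside $\hat C$ is below an element of $\hat C$.

\emph{Tameness.} A matrix representation $D$ of $\hat\P$ gives a peak space $X$ of $\P$ as follows. On the elements not below $z$, take the associated peak space. Put
\[
X_z=\bigoplus_{j,\ i\ge1}D_{(j,i)},\qquad X_{y_l}=\bigoplus_{j,\ 1\le i\le l}D_{(j,i)},
\]
and $X_y=X_z$ for the other private points at $z$. Let $X_{c_j}$ be the image of $\bigoplus_{j'\le j,\,i}D_{(j',i)}$, which maps to $X_z$ by projection. This construction respects isomorphisms.

Conversely, let $X_{c_r}\to X_z$ be surjective. The space $\bigoplus_jX_{c_j}$ has two flags: the partial sums, and the preimages $F_0\subseteq\dots\subseteq F_{p+1}$ of $0,X_{y_1},\dots,X_{y_p},X_z$. The $j$-th partial sum lies in $F_{h(j)}$. Splitting both flags gives spaces $D_{(j,i)}$ indexed by $\hat C$. With $D_y=X_y$ for $y\notin\hat C$, we get a matrix representation that yields $X$. By Lemma \ref{onto}, $\P$ is tame if $\hat\P$ is.

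\emph{The form.} Put $v_{j,0}=0$, $v_{j,h(j)}=z$, and $v_{j,i}=z+y_i$ for $0<i<h(j)$. Define a linear map $\phi$ by $\phi(j,i)=c_j+v_{j,i}$ and $\phi(y)=y$ for $y\notin\hat C$. Then $q_\P(\phi(j,i))=1$ and $(\phi(j,i),y)=(c_j,y)$. Let $\beta=(\phi(j,i),\phi(j',i'))$ for distinct elements of $\hat C$. If $j=j'$, then $\beta=1$. If $j<j'$, then
\[
\beta=\begin{cases}
0&\text{if }i'=0<i,\\
[v_{j,i}=v_{j',i'}]+[h(j)\le i'<h(j')]&\text{otherwise.}
\end{cases}
\]
The two bracketed conditions exclude each other, and each implies $i\le i'$. So $\beta\le[(j,i)\sim(j',i')]$ in all cases, and $q_{\hat\P}(e)\ge q_\P(\phi(e))\ge0$ for $e\ge0$.

\emph{The exceptional posets.} Suppose that $\hat\P$ has a peak-subposet $\E_n$. If its crown misses $\hat C$, so do $t,u,v$, and $\E_n$ lies in $\P$, which is excluded. If the crown has exactly one point $(j,i)$ in $\hat C$, replacing that point by $c_j$ gives a crown of $\P$ that misses the peak $z$ of $c_j$. This contradicts \eqref{iso}.

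So two points of the crown lie in $\hat C$. Their sets of peaks are nested, which forces $n=2$. Let $j$ be the larger of their first coordinates. The point $g=(j,h(j))$ is above $x_1,x_2$ and below $z_1,z_2$, so it is incomparable with $t,u,v$. Now $\delta=t+u+2z_1+x_2+g+z_2$ is isotropic and $(\delta,v)=-1$, again contradicting \eqref{iso}.
\end{proof}

\begin{proposition}\label{twopeak}
Let $\P$ be good, with two peaks $z,w$ and a greatest shared point $c$. Then the peak spaces with $X_c\to X_w$ surjective form a tame class.
\end{proposition}

\begin{proof}
Let $L$ be the set of shared points other than $c$. It is a semichain by Lemma \ref{basic}(1). Let $Y=N_w(c)$, let $T$ be the set of private points at $z$, and let $T_c$ consist of those above $c$. Order $S=L\cup Y\cup T\cup\{c,k,l\}$, where $k,l$ are new, by the relations of $\P$ and the consequences of
\[
k\prec Y\prec c,\qquad k,l\prec c,\qquad l\prec T.
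\]
A peak space $V$ of $S^\star$ gives one of $\P$. Put $X_z=V_\star/V_l$ and $X_w=V_c/V_k$, let $X_x$ be the image of $V_x$ for $x\in L\cup Y\cup T\cup\{c\}$, and put $X_y=X_w$ for the remaining points.

Every $X$ with $X_c\to X_w$ surjective arises in this way. Indeed, take $V_\star=X_c\oplus K$, where $K$ is a complement of the image of $X_c$ in $X_z$. Let $V_l$ and $V_k$ be the kernels of $V_\star\to X_z$ and $X_c\to X_w$. Take preimages for $T$ and $Y$, and put $V_x=X_x$ for shared $x$. It therefore suffices to show that $S^\star$ is tame.

Suppose that $S$ contains a Nazarova poset $S_0$. Choose $e$ for $S_0$ as in \eqref{sign}, extend it by zero, and put $n=e_\star$ and $\sigma=e(L)+e(Y)+e_k+e_l+e_c$. For a real number $m$, let $d\in\mathbb R^\P$ agree with $e$ on $L\cup Y\cup T$, have
\[
d_c=m-e(L),\qquad d_z=n-e_l,\qquad d_w=m-e_k,
\]
and vanish elsewhere. If $q_0$ is the value of $q_\P$ on the restriction of $e$ to $L\cup Y\cup T$, then
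\begin{align*}
q_\P(d)&=q_0+(m-e(L))(m+e(T_c))-(m-e_k)(e_k+e(Y))\\
&\qquad+(n-e_l)(n-e_l-m-e(T)),\\
q_{S^\star}(e)&=q_0+e_k(e_k+e(Y))+e_l(e_l+e(T))+e_c\sigma\\
&\qquad+(e_c+e_k+e(Y))\,e(T_c)+n(n-\sigma-e(T)).
\end{align*}
If $l\notin S_0$, the two values agree for $m=\sigma$, and then $d\ge0$.

If $l\in S_0$, then $l$ lies in a three-element antichain of $S_0$, and this antichain is below $c$. By Remark \ref{rem:naz}(a) we get $e_c=e(T_c)=0$, and the two values agree for $m=n$. By \eqref{sign}, $d_z,d_w\geq0$. Applying \eqref{sign} to a point of the semichain $L$ with largest coordinate gives $e(L)\le n$, so again $d\ge0$.

In both cases $q_\P(d)<0$, a contradiction.
\end{proof}

\subsection{Gluing}

Let $\A$ be a full subcategory of the representations of a quiver, closed under direct sums and summands, and let $I$ be a set of vertices. For $Y\in\A$, let $A(Y)$ be the image of $\End Y$ in $\prod_{c\in I}\End Y_c$. We call $\A$ \emph{large at $I$} if
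\begin{equation}\label{large}
\dim A(Y)\ge\frac12\sum_{c\in I}(\dim Y_c)^2\qquad\text{for all }Y\in\A.
\end{equation}

\begin{proposition}\label{glue}
Let $\A$ be tame and large at $I$, and let $c\mapsto c^*$ be a fixed-point-free involution of $I$. Consider the pairs $(Y,\varphi)$, where $Y\in\A$ and $\varphi$ consists of one linear map $Y_c\to Y_{c^*}$ for each pair $\{c,c^*\}$. These pairs form a tame class.
\end{proposition}

\begin{proof}
For fixed $Y$, the isomorphism classes of pairs are the orbits of $A(Y)^\times$ on the space $R$ of all $\varphi$. Since $\A$ is tame, it suffices to show that this action has at most $\dim Y$ parameters. We may assume that $Y=\bigoplus_{i=1}^rY_i^{m_i}$, where the $Y_i$ are indecomposable, pairwise non-isomorphic and nonzero on $I$.

Put $A=A(Y_1\oplus\dots\oplus Y_r)$. Then $A=\bigoplus_i\Bbbk\epsilon_i\oplus J$, where the $\epsilon_i$ are the projections and $J$ is the radical. The algebra $A(Y)$ is
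\[
A(m)=\bigoplus_{i,j}\epsilon_iA\epsilon_j\otimes\Hom(\Bbbk^{m_j},\Bbbk^{m_i}).
\]
For each $c\in I$, choose a basis $E_c$ of $\bigoplus_i(Y_i)_c$ that is adapted to a composition series of this $A$-module and has each vector in some $(Y_i)_c$. Let $E^i$ be the set of all basis vectors belonging to $Y_i$. The elements of $J$ are strictly triangular in these bases.

Choose a diagonal one-parameter subgroup $\lambda$ of $\prod_c\mathrm{GL}(\Bbbk^{E_c})$ whose weights on the off-diagonal matrix units are pairwise distinct. The family $J_s=\lambda(s)J\lambda(s)^{-1}$ has a limit $J_0$ in the Grassmannian as $s\to0$. This limit is closed under multiplication. It is also stable under $\lambda$, so it is spanned by matrix units. Thus it defines a partial order on each $E_c$, with $u<v$ if the matrix unit in position $(u,v)$ lies in $J_0$. Since $\lambda$ commutes with the $\epsilon_i$, we obtain algebras $A_s(m)$, $s\in\Bbbk$, of constant dimension. Here $A_1(m)=A(m)$, and $A_0(m)$ is the algebra defined before Theorem \ref{bond}.

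We have $\dim A_0(m)=\sum_im_i^2+\sum_{u<v}m_um_v$. Hence \eqref{large}, applied to all direct sums of the $Y_i$, says that
\[
\sum_i\Bigl(1-\frac{|E^i|}2\Bigr)m_i^2\ \ge\sum_{\{u,v\}}m_um_v\qquad\text{for all }m\in\mathbb N^r,
\]
where the last sum runs over the incomparable pairs of the posets $E_c$. Taking only $m_i$ nonzero shows that $|E^i|\le2$. If $|E^i|=2$, letting $m_i$ grow shows that no member of $E^i$ occurs in an incomparable pair. Finally, suppose that $u$ is incomparable with two elements $v,v'$ of its poset. Giving these three multiplicity one, and all others zero, yields $\frac32\ge2$, which is false. Therefore we have a bundle of semichains.

Let $\mu_s$ be the number of parameters of $A_s(m)^\times$ on $R$. For $s\ne0$ these actions are isomorphic, so $\mu_s=\mu_1$. The variety
\[
Z_s=\{(a,\varphi)\in A_s(m)\times R:\ a\varphi=\varphi a\}
\]
has dimension $\dim A(m)+\mu_s$, as one sees by projecting to $R$. It is a cone, so all its components contain the origin. Upper semicontinuity of the fibre dimension along the zero section gives $\mu_1\le\mu_0$. By Theorem \ref{bond}, $\mu_0\le\sum_im_i\le\dim Y$.
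\end{proof}

Let $I$ be a set of minimal points of a poset $\Q$. Let $\Q^I$ be obtained by replacing each $c\in I$ by two incomparable copies. Let $\A(\Q,I)$ be the category of $\Bbbk\Q$-modules $Y$ for which $Y_x\to\bigoplus_{z\in U(x)}Y_z$ is injective whenever $x\notin I$. Such a module is the direct sum of a peak space and of simple modules at points of $I$. So $\A(\Q,I)$ is tame if $\Q$ is.

\begin{lemma}\label{double}
Suppose that $\Q^I$ is tame.
\begin{enumerate}
\item[(1)] The category $\A(\Q,I)$ is tame and large at $I$.
\item[(2)] Let $\Q$ have a single peak $z$ and let $I=\{c\}$. Consider the pairs $(Y,B)$, where $Y\in\A(\Q,I)$ and $B\subseteq Y_c$ is a subspace whose image in $Y_z$ lies in $Y_t$ for all points $t\neq c$. They form a category that is tame and large at $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The poset $\Q$ is a peak-subposet of $\Q^I$, so it is tame. Let $Y\in\A(\Q,I)$ and $n_c=\dim Y_c$. Decomposing each $Y_c^{2m}$ into two subspaces of equal dimension turns $Y^{2m}$ into an object of $\A(\Q^I,I')$, where $I'$ is the set of copies. Two decompositions give isomorphic objects only if they are conjugate under the automorphisms of $Y^{2m}$. So we obtain at least $2m^2\sum_cn_c^2-4m^2\dim A(Y)$ parameters. The number of parameters is $O(m)$, which gives \eqref{large}.

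(2) Let $\pi\colon Y_c\to Y_z$ be the structure map and $F=\pi^{-1}(\bigcap_{t\ne c}Y_t)$. Choose a complement $F''$ of $F$, and a complement of $\pi F$ containing $\pi F''$. This gives $(Y,B)=(Y',B)\oplus(Y'',0)$. Here $Y'_c=F$, $Y'_t=Y'_z=\pi F$ for $t\ne c$, and $\pi$ is injective on $Y''_c=F''$.

The first summand is determined by the two subspaces $B$ and $\ker\pi$ of $F$. There are finitely many possibilities in each dimension, which proves tameness. Every endomorphism of $F$ preserving these subspaces lifts to $(Y',B)$. Such endomorphisms form a space of dimension at least $\frac12(\dim F)^2$, since preserving one subspace imposes at most $\frac14(\dim F)^2$ conditions. Every linear map $F''\to F$ extends to a morphism $Y''\to Y'$. Adding these contributions to the bound of (1) for $Y''$ gives \eqref{large}.
\end{proof}

\subsection{Splitting}

We use two kinds of Euclidean quivers, each with a set $\mathcal R$ of representations and some \emph{distinguished maps}.
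\begin{itemize}
\item The Hasse quiver of a crown. Here $\mathcal R$ consists of the representation with $\Bbbk$ at every vertex and identity maps. The maps of all arrows are distinguished.
\item A quiver of type $\tilde{\mathbb D}$ formed by a line with at least three vertices, oriented in any way, and two extra vertices pointing to each end. Here $\mathcal R$ consists of the four representations with $\Bbbk$ on the line and on one extra vertex at each end, with identity maps. The distinguished maps are those of the arrows of the line, and the sum of the two extra maps at each end.
\end{itemize}

\begin{lemma}\label{euclid}
Every representation of such a quiver is a direct sum $V'\oplus V''$, where the distinguished maps of $V'$ are surjective and $\Hom(R,V'')=0$ for all $R\in\mathcal R$.
\end{lemma}

\begin{proof}
We use the description of the indecomposables in \cite{DR}. The members of $\mathcal R$ are the simple regular modules of one homogeneous tube, or of two tubes of rank two. Let $V'$ collect the summands that are preinjective or lie in these tubes, and $V''$ the others. Then $\Hom(R,V'')=0$.

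A distinguished map is bijective on $\mathcal R$, hence on these tubes. It is induced by a monomorphism between projective modules with an indecomposable cokernel $C$, and its own cokernel is $\Ext^1(C,-)$. On the null root its source and target have the same dimension, so $C$ has defect zero and is regular. Hence $\Ext^1(C,-)$ vanishes on preinjective modules.
\end{proof}

\begin{proposition}\label{crown}
Let $\P$ be good, with a crown $\W\cong\W_n$ containing all peaks. Suppose that every shared point outside $\W$ is below all points of $\W$. Then $\P$ is tame.
\end{proposition}

\begin{proof}
Let $L$ be the set of shared points outside $\W$. By \eqref{iso}, applied to the sum of the elements of $\W$, every private point is above a point of $\W$.

Apply Lemma \ref{euclid} to the restriction of a peak space $X$ to $\W$. A vector of $X_x$, $x\in L$, defines a morphism from the member of $\mathcal R$, so it lies in $V'$. Each private subspace at a peak $z$ contains $V'_z$. Hence $X=X'\oplus X''$, where $X''$ vanishes on $L$ and $X'$ is determined by its restriction to $\W\cup L$. It remains to show that $\P\setminus L$ and $\W\cup L$ are tame.

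\emph{The poset $\P\setminus L$.} Let $\Q$ be the disjoint union, over all peaks $z$, of the posets $\{y\in\P\setminus L:y\preceq z\}$. Each point of $\W$ occurs twice in $\Q$. Let $I$ be the set of these occurrences, with the evident involution. A peak space of $\P\setminus L$ is determined by an object of $\A(\Q,I)$ together with identifications $Y_c\cong Y_{c^*}$. By Proposition \ref{glue} and Lemma \ref{double}, it suffices to show that $\Q^I$ is tame.

Let $x,x'$ be the points of $\W$ below $z$, and suppose that the points of the component of $z$ in $\Q^I$ contain a Nazarova poset. Since $\P$ is good, it contains both copies of $x$, say. These are incomparable and have the same relations to all other elements. So the Nazarova poset is $(1,1,1,1,1)$ or $(1,1,1,2)$, and its other three elements are incomparable with $x$. The copies of $x'$ are below all of $N_z(x)$, so these three elements lie in $N_z(x)$. If they form $(1,2)$, then $\P$ contains $\E_n$. If they form an antichain, their sum with $x+2z$ is isotropic and misses a peak of $x$. Both cases are impossible.

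\emph{The poset $\W\cup L$.} We may assume that $L\ne\varnothing$. If $n=2$, the shared points form a semichain by Lemma \ref{basic}(1). Regarding $X_{z_1}$ and $X_{z_2}$ as two more subspaces of $X_{z_1}\oplus X_{z_2}$, we conclude by Remark \ref{rem:naz}(c).

If $n\ge3$, Lemma \ref{basic} leaves the cases $L=\{x\}$ with $n\le4$, and $L=\{x\prec x'\}$ with $n=3$. The space $X_x\cap X_z$ lies in $X_y$ for all $y\prec z$, so it splits off. We may therefore assume that it is zero for all peaks $z$. Then $X$ is determined by the space $(\bigoplus_zX_z)/X_x$ with the images of the $X_z$ and of the spaces $X_y\oplus\bigoplus_{z\notin U(y)}X_z$, for points $y\ne x$.

These images are indexed by a poset $S$ with no chain of three elements. For $n=4$ its Hasse diagram is a cycle of length eight. For $n=3$ it is a full subposet of the poset with relations $z_i,x'\prec x_{i+1}$ for $i=1,2,3$. In both cases, an element outside a four-element antichain is comparable with two members of that antichain. So $S$ contains no Nazarova poset, and Theorem \ref{naz} applies.
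\end{proof}

\begin{definition}\label{defspine}
A \emph{spine} of $\P$ is a sequence $z_1,c_1,z_2,\dots,c_{m-1},z_m$ with $m\ge2$, where $z_1,\dots,z_m$ are the peaks of $\P$ and $U(c_i)=\{z_i,z_{i+1}\}$, with the following further data and properties. Each end $z\in\{z_1,z_m\}$, with adjacent point $c$, is marked in one of two ways.
\begin{itemize}
\item[(F)] The set $N_z(c)$ is a semichain but not a chain. We mark its lowest incomparable pair $t,t'$ and the points $y_1\prec\dots\prec y_p$ of $N_z(c)$ below this pair.
\item[(D)] We mark a point $b\prec c$ that has $U(b)=U(c)$ and lies below all private points at $z$.
\end{itemize}
The unmarked private points are called \emph{upper}. The unmarked shared points other than the $c_i$ are called \emph{lower}. We require that every private point at an inner peak is above some $c_i$. We also require that every lower point is below all $c_i$, below $t$ or $t'$ at each end of type (F), and below $b$ at each end of type (D).
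\end{definition}

\begin{proposition}\label{spine}
If $\P$ has a spine, every peak space is a direct sum $X'\oplus X''$ such that $X''$ vanishes at the lower points, the maps from $X'_{c_i}$ to $X'_{z_i}$ and $X'_{z_{i+1}}$ are surjective, and $X'_y=X'_z$ for every upper point $y$ at a peak $z$.
\end{proposition}

\begin{proof}
We build a representation $V$ of type $\tilde{\mathbb D}$ from the line $X_{z_1}\leftarrow X_{c_1}\to\dots\to X_{z_m}$. At an end of type (F), prolong the line by $X_z\to X_z/X_{y_1}\to\dots\to X_z/X_{y_p}$, and put the images of $X_t$ and $X_{t'}$ at the extra vertices. At an end of type (D), replace $X_z$ by $X_z\oplus X_c/X_b$, and put its two summands at the extra vertices.

The decomposition of Lemma \ref{euclid} gives decompositions of the $X_{z_i}$ compatible with the $X_{c_i}$ and with the subspaces of the marked points. A vector of $X_x$, for a lower point $x$, defines a morphism from a member of $\mathcal R$ to $V$. Hence it lies in the first summand.

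The distinguished maps of $V'$ are surjective. So each $X'_{c_i}$ maps onto the spaces at its two peaks, $X'_t+X'_{t'}=X'_z$ in type (F), and $X'_b$ maps onto $X'_z$ in type (D). An upper point at $z$ is above some $c_i$, above both $t$ and $t'$, or above $b$. Its subspace therefore contains $X'_z$. Thus all subspaces are compatible with the decomposition.
\end{proof}

\section{Tameness Criterion}\label{sec:main}

\begin{theorem}\label{main}
For a finite poset $\P$, the following conditions are equivalent.
\begin{enumerate}
\item[(1)] The category $\md_{sp}(\Bbbk\P)$, or equivalently $\prin(\Bbbk\P)$, is tame.
\item[(2)] The form $q_\P$ is weakly non-negative, and $\P$ has no peak-subposet isomorphic to $\E_2$ or $\E_3$.
\end{enumerate}
\end{theorem}

We have already seen that (1) implies (2). For the converse, suppose throughout this section that $\P$ is good and wild. Choose it with as few peaks as possible and, subject to this, with as few elements as possible. Then $\P$ is connected, and it has at least two peaks by Theorem \ref{naz}. We derive a contradiction through a series of lemmas.

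\begin{lemma}\label{forks}
Suppose that the shared points below a peak $z$ have a greatest element $c$. If $z$ is a leaf, or if $\P$ has two peaks, then $c$ has a fork at $z$.
\end{lemma}

\begin{proof}
Otherwise $\P$ is tame, by Proposition \ref{leaf} and minimality in the first case, and by Lemma \ref{onto} and Proposition \ref{twopeak} in the second.
\end{proof}

\begin{lemma}\label{nocrown}
The poset $\P$ has no crown with more than two peaks.
\end{lemma}

\begin{proof}
Let $\W\cong\W_n$ be a crown with $n\ge3$, and let $y\notin\W$ be a point with a peak in $\W$. By \eqref{iso}, $y$ is comparable with at least $|U(y)\cap\W|$ points of $\W$. If $y$ is below exactly $j$ of them, with $0<j<n$, then it has more than $j$ peaks in $\W$, which is impossible. If $y$ is shared and above one of them, then it has two peaks in $\W$ and is comparable with only one point of $\W$, which is also impossible. So $y$ is private or below all of $\W$.

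By Proposition \ref{crown}, some peak $s$ lies outside $\W$. By connectedness and \eqref{iso}, some point $y$ below all of $\W$ then has at least four peaks. By Lemma \ref{basic}(2), $y$ is the least element of $\P$ and the only shared point below $s$. This contradicts Lemma \ref{forks}.
\end{proof}

\subsection{Blocks and cuts}

A \emph{block} is a maximal member of the family of sets $U(x)$, for shared points $x$. By Lemma \ref{basic}(1), a point with two peaks in a block $B$ has all its peaks in $B$. We call such a point a \emph{$B$-point}. Two distinct blocks have at most one peak in common.

For $s\in B$, the \emph{branch} $\P(B,s)$ is the connected component of $s$ after all $B$-points are deleted. Distinct peaks of $B$ have distinct branches. Otherwise, take a shortest alternating path of peaks and remaining points that joins two peaks of $B$. Together with a point $x$ such that $U(x)=B$, it forms a crown with at least three peaks, contradicting Lemma \ref{nocrown}. It follows that a point of $\P(B,s)$ comparable with a $B$-point is private at $s$.

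\begin{lemma}\label{vector}
Suppose that $\P(B,s)$ has a peak other than $s$. Then there is a vector $f\ge0$, supported on $\P(B,s)$ and zero on the private points at $s$, with $f_s=2$ and $q(f)=2$. In particular, $(f,x)=-2$ for every $B$-point $x\prec s$.
\end{lemma}

\begin{proof}
We use induction on the size of the branch. There is a block $B'=U(y)\neq B$ containing $s$. If it has two more peaks $s',s''$, take $f=2s+2y+s'+s''$. So let $B'=\{s,s'\}$.

Suppose that there is a second $B'$-point $y'$. A $B$-point below $s$ is comparable with neither $y$ nor $y'$, so $y\sim y'$ by Lemma \ref{basic}(1). Take $f=2s+y+y'+s'$.

Otherwise take $f=2s+2y+f'$, where $f'$ is chosen as follows. The branch $\P(B',s')$ is contained in $\P(B,s)\setminus\{s\}$. If it has a second peak, $f'$ is given by induction. If not, $s'$ is a leaf, $y$ has a fork $t,t'$ at $s'$ by Lemma \ref{forks}, and we put $f'=2s'+t+t'$.
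\end{proof}

A \emph{cut} is a partition of the peaks into nonempty sets $B_1$ and $B_2$. Let $C$ be the set of points with peaks in both parts. The cut is \emph{narrow} if the following conditions hold.
\begin{itemize}
\item The set $C$ has a greatest element $c$, and all its points have the same peaks.
\item The points of $C\setminus\{c\}$ can be assigned to distinct parts, in such a way that the part of a point $b$ is a single peak $z$ and $b$ is below all private points at $z$.
\end{itemize}
In particular, every cut with $|C|=1$ is narrow.

\begin{lemma}\label{nocut}
The poset $\P$ has no narrow cut.
\end{lemma}

\begin{proof}
Consider a narrow cut. Then $B=U(c)$ is a block. Let $\P_i$ consist of $c$ and the elements all of whose peaks lie in $B_i$. It is a peak-subposet in which $c$ is minimal.

We first find $f_i\ge0$, supported on $\P_i\setminus\{c\}$, with $q(f_i+2c)=2$. If $c$ has two peaks in $B_i$, take their sum. Otherwise let $s$ be its only peak in $B_i$. If $B_i=\{s\}$, then either $C$ is a chain or $\P$ has two peaks. So Lemma \ref{forks} gives a fork $t,t'$ at $s$, and we take $2s+t+t'$. If $B_i\ne\{s\}$, then $\P_i\setminus\{c\}=\P(B,s)$, and we use Lemma \ref{vector}.

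Let $\{i,j\}=\{1,2\}$. For $d\ge0$ supported on $\P_i$ we get
\[
0\le q\bigl(d+\tfrac12d_cf_j\bigr)=q(d)-\tfrac12d_c^2 .
\]
If $d_c=a+a'$ is distributed over two copies of $c$, the form of $\P_i^{\{c\}}$ takes the value $q(d)-aa'$. Hence this form is weakly non-negative. No two incomparable points of $\E_n$ have the same relations to all other elements, so a peak-subposet $\E_n$ of $\P_i^{\{c\}}$ would use at most one copy of $c$. Thus $\P_i^{\{c\}}$ is good. It has fewer peaks than $\P$, so it is tame.

A peak space $X$ of $\P$ restricts to objects $Y_i\in\A(\P_i,\{c\})$ with $(Y_i)_c=X_c$. If a point $b$ is assigned to $B_i$, we equip $Y_i$ with the subspace $X_b\subseteq X_c$, as in Lemma \ref{double}(2). These data and the identity map $(Y_1)_c\to(Y_2)_c$ determine $X$. By Lemma \ref{double}, the product of the two categories is tame and large at the two occurrences of $c$. So $\P$ is tame by Proposition \ref{glue}, a contradiction.
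\end{proof}

\begin{lemma}\label{oneblock}
The peaks of $\P$ form a single block.
\end{lemma}

\begin{proof}
Suppose not. By Lemma \ref{basic}, no point has four peaks and no two points have three peaks in common.

Let $B=U(x)=\{s,z,w\}$ be a block with three peaks. We may assume that $\P(B,s)$ has a second peak. With $f$ from Lemma \ref{vector}, the vector $\delta=f+2x+z+w$ is isotropic. A $B$-point $y\ne x$ below $s$ would have $(\delta,y)\le-2+2-1<0$. So the peaks of $\P(B,s)$ define a cut with $C=\{x\}$, contradicting Lemma \ref{nocut}.

Hence all blocks have two peaks, and by Lemma \ref{nocrown} they are the edges of a tree. Let $z$ be an end vertex and $B=\{z,s\}$ its block. Let $C$ be the set of $B$-points and let $f$ be given by Lemma \ref{vector}. A shared point of $\P(B,s)$ below $s$ is incomparable with all of $C$, so $C$ is a chain by Lemma \ref{basic}(1). By Lemma \ref{nocut} it contains two points $b\prec c$. The vector $\delta=f+b+c+z$ is isotropic. A third point $y\in C$ would have $(\delta,y)=-1$. For a private point $y$ at $z$ we have $(\delta,y)=[b\prec y]+[c\prec y]-1$, so $b\prec y$. Thus the cut separating $z$ is narrow, a contradiction.
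\end{proof}

\subsection{A single block}

By Lemmas \ref{oneblock} and \ref{basic}(2), the number $m$ of peaks of $\P$ is at most four.

\begin{lemma}\label{nottwo}
We have $m\ne2$.
\end{lemma}

\begin{proof}
Let $z,w$ be the peaks. The set $C$ of shared points is a semichain by Lemma \ref{basic}(1). By Proposition \ref{crown} it has a greatest element $c$, and by Lemma \ref{forks} this point has forks at both peaks. For any forks $t,t'$ at $z$ and $u,u'$ at $w$, the vector $t+t'+2(z+c+w)+u+u'$ is isotropic. By \eqref{iso}, the other points of $N_z(c)$ are comparable with both $t$ and $t'$. So $N_z(c)$ is a semichain, and likewise $N_w(c)$.

We now mark the ends of $z,c,w$. If no point of $C\setminus\{c\}$ has a fork, giving both ends type (F) yields a spine.

Otherwise, say that $b\in C\setminus\{c\}$ has a fork at $z$. For every fork $t,t'$ of $b$ at $z$, the vector $\delta=t+t'+2z+b+c+w$ is isotropic. By \eqref{iso}, $b$ is below all private points at $w$, and
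\begin{equation}\label{ab}
[a\sim b]+[a\prec t]+[a\prec t']\ge2\qquad\text{for all }a\in C\setminus\{b,c\}.
\end{equation}
In particular, no such $a$ is above $b$. Give $w$ type (D), marking $b$. There are two cases.

Suppose that all such $a$ are below $b$. A fork of $a$ at $z$ would be a fork of $b$, which \eqref{ab} excludes. So giving $z$ type (F) yields a spine.

Suppose that some $a$ is incomparable with $b$. Then $a\prec t,t'$ by \eqref{ab}. A private point $y$ at $z$ that is not above $a$ must be above $b$, by Lemma \ref{basic}(1). It is then incomparable with $t$, $t'$ and $c$, so $(\delta,y)=-1$, which is impossible. Hence $a$ is below all private points at $z$. Give $z$ type (D), marking $a$. The points of $C\setminus\{a,b,c\}$ are below both $a$ and $b$, so we again have a spine.

If there are no lower points, the cut $\{z\},\{w\}$ is narrow, contradicting Lemma \ref{nocut}. Otherwise apply Proposition \ref{spine}. The summands $X''$ form a tame class by minimality, and the summands $X'$ by Proposition \ref{twopeak}. So $\P$ is tame, a contradiction.
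\end{proof}

So $m\in\{3,4\}$. Let $L$ be the set of points with at least three peaks. By Lemma \ref{basic}, either $|L|=1$, or $m=3$ and $L$ is a chain with two points. The points of $L$ are below all peaks and all other shared points.

\begin{lemma}\label{hasspine}
The poset $\P$ has a spine with set of lower points $L$, with both ends of type \textup{(F)}, and with no upper points.
\end{lemma}

\begin{proof}
Let $G$ be the graph on the peaks whose edges are the two-element sets $U(y)$. It is a forest by Lemma \ref{nocrown}. Suppose that it is disconnected. If $|L|=1$, there is a cut with $C=L$. If $|L|=2$, then $G$ has an isolated vertex, and the cut separating it is narrow by Lemma \ref{basic}(3). So $G$ is a tree, by Lemma \ref{nocut}.

The points belonging to an edge are incomparable with those of an adjacent edge, so they form a chain by Lemma \ref{basic}(1). Hence the end vertices of $G$ are leaves, and Lemma \ref{forks} applies to them.

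Suppose that $G$ is a star with centre $s$ and three edges, with greatest points $c,c',c''$. Let $t,t'$ be a fork of $c$ at its end vertex $z$. Then $t+t'+2(z+c+s)+c'+c''$ is isotropic and misses a peak of $c'$, which is impossible. So $G$ is a path $z_1,\dots,z_m$. Let $c_i$ be the greatest point of its $i$-th edge.

For any forks $t,t'$ of $c_1$ at $z_1$ and $u,u'$ of $c_{m-1}$ at $z_m$, the vector
\[
\delta=t+t'+2(z_1+c_1+\dots+c_{m-1}+z_m)+u+u'
\]
is isotropic. By \eqref{iso}, the sets $N_{z_1}(c_1)$ and $N_{z_m}(c_{m-1})$ are semichains, and every private point at an inner peak is above some $c_i$. Moreover, a second point $b$ of an edge must be below two of $t,t',u,u'$. So it belongs to an end edge, say the first. Then
\[
b+c_1+z_1+2(z_2+c_2+\dots+z_m)+u+u'
\]
is isotropic. As in Lemma \ref{oneblock}, it follows that this edge has no third point and that $b$ is below all private points at $z_1$. We give an end type (D) if its edge has a second point, and type (F) otherwise.

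A point $x\in L$ has no fork $t,t'$ at $z_1$. Otherwise $t+t'+2z_1+2x+z_2+z_3$ would be isotropic and would pair to $-1$ with $c_1$. The same holds at $z_m$. So we have a spine whose set of lower points is $L$.

In Proposition \ref{spine}, the summands $X''$ form a tame class by minimality. If there were an upper point $y$, the summands $X'$ would be determined by their restrictions to $\P\setminus\{y\}$, and $\P$ would be tame. So there is none. An end of type (D) has upper points by Lemma \ref{forks}, so both ends have type (F).
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
We show that the summands $X'$ of Proposition \ref{spine} form a tame class. Since the summands $X''$ do so by minimality, this is the required contradiction.

Put $N=N_{z_1}(c_1)$ and $N'=N_{z_m}(c_{m-1})$. Let $S$ be obtained from the full subposet $L\cup N\cup N'$ by adding two chains
\[
k_1\prec\dots\prec k_{m-1}\prec N,\qquad l_1\prec\dots\prec l_{m-1}\prec N'.
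\]
A peak space $V$ of $S^\star$ gives one of $\P$. With $V_{k_0}=V_{l_0}=0$, put $X_{z_j}=V_\star/(V_{k_{m-j}}+V_{l_{j-1}})$. Let $X_{c_j}$ be the image of $V_\star$, and let $X_y$ be the image of $V_y$ for the other points.

Every $X'$ arises in this way. Indeed, let $V_\star$ consist of the tuples $(v_1,\dots,v_m)$ with $(v_j,v_{j+1})\in X'_{c_j}$ for all $j$. Define $V_{k_{m-j}}$ by $v_1=\dots=v_j=0$ and $V_{l_{j-1}}$ by $v_j=\dots=v_m=0$. By the surjectivity in Proposition \ref{spine}, $V_\star$ maps onto $X'_{c_j}$ and $X'_{z_j}$. The kernel of the last map is $V_{k_{m-j}}+V_{l_{j-1}}$. Take $V_x=X'_x$ for $x\in L$, and preimages for the points of $N$ and $N'$. So it suffices to show that $S$ contains no Nazarova poset. Suppose that $S_0$ is one.

If $\P$ has a least element $x$, then $x\notin S_0$. To see this, note that $x$ is incomparable only with the $k_i$ and $l_i$. If $x\in S_0$, then $S_0$ meets both chains by Remark \ref{rem:naz}(a). A point of $S_0$ in $N\cup N'$ would then lie above $x$ and above a point incomparable with $x$. This would force $S_0=(\mathsf N,5)$, with a five-element chain incomparable with $x$, and there is no such chain. So $S_0$ lies in $(|L|,m-1,m-1)$. This poset is $(1,2,2)$, $(2,2,2)$ or $(1,3,3)$, and it contains no Nazarova poset.

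If $m=4$, it follows from Lemma \ref{basic}(2) that $S_0$ avoids $L$. Then $S_0$ lies in a disjoint union of two semichains, contradicting Remark \ref{rem:naz}(c).

If $m=3$, it follows from Lemma \ref{basic}(3) that $S_0$ has at most one point in $L$. Choose $e$ for $S_0$ as in \eqref{sign}, extend it by zero, and write $n,a,a',b,b'$ for its coordinates at $\star,k_1,k_2,l_1,l_2$. Let $d$ agree with $e$ on $L\cup N\cup N'$, and put
\begin{gather*}
d_{z_1}=n-a-a',\qquad d_{z_2}=n-a-b,\qquad d_{z_3}=n-b-b',\\
d_{c_1}=n-a-e(L),\qquad d_{c_2}=n-b-e(L).
\end{gather*}
By \eqref{sign}, each of $a,a',b,b',e(L)$ is at most $n/2$, so $d\ge0$. Let $q_0$ be the value of $q_\P$ on the restriction of $e$ to $L\cup N\cup N'$. Expanding shows that $q_\P(d)$ and $q_{S^\star}(e)$ both equal
\[
q_0+n^2-n\,e(S)+a^2+b^2+(a+a')(a'+e(N))+(b+b')(b'+e(N')).
\]
Hence $q_\P(d)<0$. This contradiction proves the theorem.
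\end{proof}

\section{Applications}\label{sec:app}

Condition (2) of Theorem \ref{main} is combinatorial, so the tameness of a poset does not depend on the algebraically closed field $\Bbbk$. We record two further consequences.

\subsection{When the Tits form suffices}

We call a poset \emph{$\tilde{\mathbb A}$-free} if it has no crown. Every poset of finite type is $\tilde{\mathbb A}$-free, and this includes the posets of types $\mathbb A$ and $\mathbb D$.

\begin{corollary}\label{cor:tits}
Suppose that $\P$ is $\tilde{\mathbb A}$-free or, more generally, that it has no crown with two or three peaks. Then $\P$ is tame if and only if $q_\P$ is weakly non-negative. Moreover, among the wild posets whose proper peak-subposets are all tame, exactly two have a weakly non-negative Tits form, namely $\E_2$ and $\E_3$.
\end{corollary}

\begin{proof}
Both statements follow from Theorem \ref{main} and Proposition \ref{En}. For the second, note that the proper peak-subposets of $\E_2$ and $\E_3$ are good.
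\end{proof}

\begin{remark}
The hypothesis on crowns cannot be replaced by simple connectedness. Add a least element $x$ to $\E_2$. The resulting poset is contractible and wild. After minimizing over the two peak coordinates, its form exceeds that of $\E_2$ by $\frac12d_x(d_x+d_t+d_u+d_v)$. So its form is weakly non-negative.
\end{remark}

\subsection{Double coverings}

A \emph{double covering} of a poset $\Q$ is a poset $\tilde\Q$ with an order-preserving two-to-one map onto $\Q$ that identifies the up-set and the down-set of each element with those of its image. Exchanging the two elements of each fibre is an automorphism $\sigma$ of $\tilde\Q$.

\begin{corollary}\label{cor:cover}
A poset $\P$ is tame if and only if every double covering of every peak-subposet of $\P$ has a weakly non-negative Tits form.
\end{corollary}

\begin{proof}
Let $\P$ be tame and let $\tilde\Q$ be a double covering of a peak-subposet $\Q$. Taking direct sums over the fibres sends a peak space $X$ of $\tilde\Q$ to a peak space of $\Q$, whose pullback is $X\oplus\sigma X$. By the Krull--Schmidt theorem, this construction is finite-to-one on isomorphism classes. So $\tilde\Q$ is tame, and its form is weakly non-negative.

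Conversely, the trivial double covering of $\P$ shows that $q_\P$ is weakly non-negative. The double covering of $\E_n$ obtained by unrolling the crown contains $\E_{2n}$ as a peak-subposet. By Proposition \ref{En}, its form is not weakly non-negative. So $\P$ contains neither $\E_2$ nor $\E_3$, and it is tame by Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bondarenko} V. M. Bondarenko, Representations of bundles of semichained sets and their applications, Algebra i Analiz 3 (5) (1991) 38--61; St. Petersburg Math. J. 3 (1992) 973--996.

\bibitem{BSS} G. Bravo Rios, R. Schiffler, R.-J. Serna, A geometric realization of socle-projective categories for posets of type $\mathbb D$, arXiv:2609.25174.

\bibitem{BPS} T. Br\"ustle, J. A. de la Pe\~na, A. Skowro\'nski, Tame algebras and Tits quadratic forms, Adv. Math. 226 (2011) 887--951.

\bibitem{BD} I. Burban, Yu. Drozd, On the derived categories of gentle and skew-gentle algebras: homological algebra and matrix problems, arXiv:1706.08358.

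\bibitem{CB88} W. W. Crawley-Boevey, On tame algebras and bocses, Proc. London Math. Soc. 56 (1988) 451--483.

\bibitem{CB89} W. W. Crawley-Boevey, Functorial filtrations II: clans and the Gelfand problem, J. London Math. Soc. 40 (1989) 9--30.

\bibitem{DR} V. Dlab, C. M. Ringel, Indecomposable representations of graphs and algebras, Mem. Amer. Math. Soc. 173 (1976).

\bibitem{Drozd} Yu. A. Drozd, Tame and wild matrix problems, in: Representation Theory II, Lecture Notes in Math. 832, Springer, 1980, pp. 242--258.

\bibitem{Geiss} Ch. Geiss, On degenerations of tame and wild algebras, Arch. Math. 64 (1995) 11--16.

\bibitem{KS93} S. Kasjan, D. Simson, Varieties of poset representations and minimal posets of wild prinjective type, in: CMS Conf. Proc. 14, Amer. Math. Soc., 1993, pp. 245--284.

\bibitem{KS96} S. Kasjan, D. Simson, Tame prinjective type and Tits form of two-peak posets I, J. Pure Appl. Algebra 106 (1996) 307--330.

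\bibitem{KS97} S. Kasjan, D. Simson, Tame prinjective type and Tits form of two-peak posets II, J. Algebra 187 (1997) 71--96.

\bibitem{Kleiner} M. M. Kleiner, Partially ordered sets of finite type, Zap. Nauchn. Sem. LOMI 28 (1972) 32--41.

\bibitem{Kosakowska} J. Kosakowska, Sincere posets of finite prinjective type with three maximal elements and their sincere prinjective representations, Colloq. Math. 93 (2002) 155--208.

\bibitem{Leszczynski} Z. Leszczy\'nski, Representation-tame incidence algebras of finite posets, Colloq. Math. 96 (2003) 293--305.

\bibitem{Nazarova} L. A. Nazarova, Partially ordered sets of infinite type, Izv. Akad. Nauk SSSR Ser. Mat. 39 (1975) 963--991.

\bibitem{NR} L. A. Nazarova, A. V. Roiter, Representations of partially ordered sets, Zap. Nauchn. Sem. LOMI 28 (1972) 5--31.

\bibitem{SS} R. Schiffler, R.-J. Serna, A geometric realization of socle-projective categories for posets of type $\mathbb A$, J. Pure Appl. Algebra 224 (2020) 106436.

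\bibitem{SimsonBook} D. Simson, Linear Representations of Partially Ordered Sets and Vector Space Categories, Gordon and Breach, 1992.

\bibitem{Simson93} D. Simson, Posets of finite prinjective type and a class of orders, J. Pure Appl. Algebra 90 (1993) 77--103.

\end{thebibliography}

\end{document}
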